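\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\allowdisplaybreaks

\title{Proportional Dynamics in Linear Fisher Markets with Auto-bidding:\\ Exact Convergence Rates and Tight Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the proportional dynamics of Li and Tang, buyers split their budgets among sellers according to the utility they last received, and each seller clears its items by a first price pacing equilibrium.
The known rate of convergence is $O(1/t)$, for the time average of the Eisenberg-Gale objective.
We determine the rate of the last iterate, both in the worst case and in each fixed market.
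From an even initial split, the objective gap after $t$ rounds is at most $B\ln|K|/t$, where $B$ is the total budget and $K$ is the set of sellers, and the leading constant is optimal.
In every fixed market the gap is $(\kappa+o(1))/t^2$, where $\kappa$ is the value of an explicit quadratic program.
When $\kappa=0$, convergence is exponentially fast.
Neither result needs a unique equilibrium, and both allow additive boosts.
We also lower the sellers' incentive ratio from $5$ to the optimal value $2$, and find the exact fairness guarantee of the seller competition game when no seller's equilibrium share of a budget exceeds $2/3$.
\end{abstract}

\section{Introduction}

A competitive equilibrium is a useful prediction only if traders can reach it in reasonable time.
In linear Fisher markets, \textit{proportional dynamics} offers them a simple way to do so: each buyer spends on each item in proportion to the utility the item gave it in the previous round \citep{wu2007,zhang2011}.

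Online advertisers cannot steer their money item by item.
They give a budget to each platform, whose auto-bidders spend it in first price auctions \citep{conitzer2022}.
\citet{li2024} adapted proportional dynamics to this setting.
Their main theorem states that the dynamics converges to a competitive equilibrium, and its proof shows that the Eisenberg-Gale (EG) objective, averaged over the first $t$ rounds, is within $O(1/t)$ of optimal.

This leaves three questions.
First, does the bound hold for the current round, and does it come from a mirror descent interpretation, as \citet{li2024} ask?
Second, what is the true rate in a given market?
Third, are their bounds on strategic sellers the best possible?

\subsection{Our Results}

Let $G(t)$ be the optimality gap of the EG-objective in round $t$.
We first show that $G(t)$ never increases, and that $G(t)\le B\ln|K|/t$ when buyers start from an even split (Theorem~\ref{thm:worst}).
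Equivalently, the Nash social welfare (NSW) in round $t$ is at least $|K|^{-1/t}$ times the optimum, whatever the numbers of buyers and items.
For every $t$, the leading constant is optimal as $|K|$ grows.
The proof also shows that the dynamics is mirror descent on a convex function.

Our main result (Theorem~\ref{thm:exact}) is that no fixed market is this slow.
In every market and from every starting point,
\[
\lim_{t\to\infty}t^2G(t)=\kappa,
\]
where $\kappa$ is the value of a quadratic program that does not involve the starting point.
The solution of the program gives the exact $1/t$ term in the error of every utility and every price.
We have $\kappa>0$ exactly when some seller offers a buyer its best bang-per-buck at equilibrium, yet receives none of that buyer's money in any equilibrium.
In all other markets $G(t)$ decays exponentially.
Both theorems allow fixed additive boosts, for which \citet{li2024} state convergence without a rate.
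Without boosts, $\kappa=0$ for almost all budgets, and $\kappa\le B(n-1)^2/8$ for $n$ buyers, which is sharp (Theorem~\ref{thm:kappa}).

We then turn to strategic sellers.
Let $\Delta$ bound the fraction of a buyer's budget that one seller earns at equilibrium.
The incentive ratio is exactly $2/(1+\sqrt{1-\Delta})\le2$, where the previous bound was $5$ (Theorem~\ref{thm:incentive}).
For the seller competition game, we improve the NSW guarantee $1-\Delta$ for every $\Delta\in(0,1)$ (Theorem~\ref{thm:fair}).
Our guarantee is exact for $\Delta\le2/3$; for example, it is about $0.854$ at $\Delta=1/2$.
For larger $\Delta$ we determine it only up to a constant factor.

\subsection{Related Work}

\paragraph{Proportional dynamics.}
The KL-divergence potential is due to \citet{zhang2011}.
With one item per seller, \citet{birnbaum2011} identified the dynamics with mirror descent and proved a last-iterate $O(1/t)$ bound, which the upper bound in Theorem~\ref{thm:worst} extends.
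\citet{cheung2018} obtain exponential rates for CES utilities other than the linear and Leontief extremes.
For gross substitutes utilities, \citet{cheung2025} obtain an $O(1/t)$ rate for averaged prices.
To our knowledge, Theorem~\ref{thm:exact} is new for general linear Fisher markets even with one item per seller.

\paragraph{Alternating maximization and matrix scaling.}
Lemma~\ref{lem:mono} is the classical argument of \citet{arimoto1972} and \citet{csiszar1984}.
For the Arimoto-Blahut algorithm, \citet{nakagawa2021} trace slow convergence to tight but unused inputs and find the orders $1/t$ and $1/t^2$.
They assume a unique optimizer and analyze the slow case through a second-order truncation of the recurrence.
\citet{azizian2022} study related boundary effects for Bregman methods.
When each seller has one item and every positive valuation is tight (Section~\ref{sec:model}), proportional dynamics is the Sinkhorn algorithm.
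In that case exponential convergence for exactly scalable matrices is classical \citep{soules1991}, and the sharp $O(1/t)$ order of the marginal error in the remaining case was recently proved by \citet{wang2026}, whose analysis also singles out the entries that vanish in the limit.
We treat arbitrary valuations, multi-item sellers and boosts, and we identify the limit of the rescaled error.
Hoffman's bound was applied to other first-order methods for Fisher markets by \citet{gao2020}.
Our quadratic program resembles the max-margin program in the analysis of gradient descent by \citet{soudry2018}.

\paragraph{Seller competition and fairness.}
The seller game, and the idea of summing its first-order conditions, are from \citet{li2024}.
These conditions have the same form as in the resource allocation game of \citet{johari2004}.

\section{Model Description}
\label{sec:model}

\subsection{Linear Fisher Markets and Competitive Equilibrium}

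There are $n$ buyers with budgets $B_i>0$, and $B=\sum_iB_i$.
Each seller $k\in K$ owns a set $J_k$ of divisible items in unit supply.
Buyer $i$ has value $v_{ij}\ge0$ for item $j$.
Every buyer values some item, and every item is valued by some buyer.
Let $X=\{x\ge0:\sum_ix_{ij}=1\ \forall j\}$ be the set of allocations.
Given fixed \textbf{additive boosts} $c_{ij}\ge0$, put
\[
u_{ik}(x)=\sum_{j\in J_k}v_{ij}x_{ij},\quad
u_i(x)=\sum_ku_{ik}(x),\quad
c(x)=\sum_{i,j}c_{ij}x_{ij},\quad
F(x)=\sum_iB_i\ln u_i(x)+c(x).
\]
Let $F^*$ be the maximum of $F$ on $X$, and $X^*$ the set of maximizers, which we call \textbf{equilibria}.
When $c=0$, $F=B\ln\mathrm{NSW}$ is the \textbf{EG-objective} and $X^*$ is the set of competitive equilibrium allocations \citep{eisenberg1959}.
In general $X^*$ consists of the market-wide pacing equilibria with boosts \citep{li2024}.

Equilibrium utilities are unique by strict concavity.
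Rescaling a buyer's values affects neither the gap $F^*-F$ nor the dynamics below, so \textit{we normalize the equilibrium utility of buyer $i$ to $B_i$}.
The equilibrium prices are then $p_j^*=\max_i(v_{ij}+c_{ij})$.
Call $(i,j)$ \textbf{tight} if it attains this maximum, and define
\[
\sigma(x)=\sum_{i,j}(p_j^*-v_{ij}-c_{ij})x_{ij}\ge0,\qquad X_0=\{x\in X:\sigma(x)=0\}.
\]
The optimality conditions read $X^*=\{x\in X_0:u_i(x)=B_i\ \forall i\}$.
For all $x\in X$ and $x^*\in X^*$,
\begin{equation}\label{eq:sigma}
\sum_iu_i(x)+c(x)+\sigma(x)=\sum_jp_j^*=B+c(x^*).
\end{equation}

\subsection{Proportional Dynamics in Auto-bidding Markets}

Let $E$ be the set of pairs $(i,k)$ such that $i$ values some item of $k$.
A \textbf{budget profile} is a nonnegative vector $b=(b_{ik})_{(i,k)\in E}$ with $\sum_kb_{ik}=B_i$.
For positive $b$, a \textbf{pacing equilibrium} of the sellers' sub-markets consists of multipliers $\alpha_{ik}>0$ and an allocation $x\in X$ such that $\alpha_{ik}u_{ik}(x)=b_{ik}$, and each item $j\in J_k$ goes only to buyers attaining $p_j=\max_i(\alpha_{ik}v_{ij}+c_{ij})$.\footnote{For $(i,k)\notin E$ the bid $\alpha_{ik}v_{ij}$ is read as zero.}
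These are the optimality conditions for maximizing $\sum_Eb_{ik}\ln u_{ik}(x)+c(x)$ over $X$.
Hence a pacing equilibrium exists, and its utilities $u_{ik}$ are positive and unique.

\begin{definition}[\citealp{li2024}]
\textbf{Proportional dynamics} starts from a positive budget profile $b(1)$.
In round $t$, the sellers implement a pacing equilibrium $(\alpha(t),x(t))$ for $b(t)$, with prices $p(t)$ and utilities $u_{ik}(t),u_i(t)$.
The buyers then set $b_{ik}(t+1)=B_iu_{ik}(t)/u_i(t)$.
\end{definition}

We write
\[
G(t)=F^*-F(x(t)),\quad w_i(t)=\ln\frac{B_i}{u_i(t)},\quad a_{ik}(t)=\ln\alpha_{ik}(t),\quad\sigma_t=\sigma(x(t)),
\]
and $\psi(y)=e^y-1-y\ge0$.
The update rule and \eqref{eq:sigma} give, respectively,
\begin{align}
b_{ik}(t+1)&=e^{w_i(t)}u_{ik}(t)=e^{w_i(t)-a_{ik}(t)}b_{ik}(t),\label{eq:update}\\
G(t)&=\sum_iB_i\psi(-w_i(t))+\sigma_t.\label{eq:gap}
\end{align}
The KL-divergence of two budget profiles is $D(b\|b')=\sum_E\big(b_{ik}\ln(b_{ik}/b'_{ik})-b_{ik}+b'_{ik}\big)$.
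Each term is nonnegative, and the linear parts cancel in the sum.
For $x\in X^*$, the vector $u(x)=(u_{ik}(x))_E$ is the equilibrium budget profile.

\section{Worst-case Convergence of Proportional Dynamics}

We measure progress by the divergence from the nearest equilibrium,
\[
\Psi(t)=\min_{x\in X^*}D(u(x)\|b(t)).
\]
If each buyer initially splits its budget evenly among the sellers it values, then $\Psi(1)\le B\ln|K|$.

\begin{theorem}\label{thm:worst}
The gap $G(t)$ is non-increasing, and $G(t)\le\Psi(1)/t$ for all $t\ge1$.
Conversely, for all $t\ge1$, $N\ge2$ and $\delta>1/(N-1)$, there is a market with $N$ buyers, $N$ sellers and no boosts in which an even initial split gives
\[
G(t)\ge\frac{\ln(\delta(N-1))}{1+\delta}\cdot\frac Bt.
\]
\end{theorem}

With $\delta=1/\ln N$, the lower bound is $(1-o(1))B\ln N/t$ as $N\to\infty$.
With $N=2$ and $\delta=4$, it exceeds $B/(4t)$.
The proof uses two lemmas.

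\begin{lemma}\label{lem:mono}
For $t\ge2$, $G(t-1)-G(t)\ge D(b(t)\|b(t+1))$.
\end{lemma}
\begin{proof}
Let $\hat b_{ik}(x)=B_iu_{ik}(x)/u_i(x)$ be the buyers' response to $x$, and put
\[
L(b,x)=\sum_Eb_{ik}\ln\frac{B_iu_{ik}(x)}{b_{ik}}+c(x)=F(x)-D(b\|\hat b(x)).
\]
The allocation $x(t)$ maximizes $L(b(t),\cdot)$, and $b(t)=\hat b(x(t-1))$.
Therefore
\[
F(x(t))-D(b(t)\|b(t+1))=L(b(t),x(t))\ge L(b(t),x(t-1))=F(x(t-1)).\qedhere
\]
\end{proof}

The next lemma refines the highest-bid argument of \citet{li2024}.
It applies to all of $X_0$ and not only to equilibria, which will matter in Section~\ref{sec:exact}.

\begin{lemma}\label{lem:drift}
For every $t$,
\begin{equation}\label{eq:total}
\sum_j(p_j(t)-p_j^*)=\sum_iB_iw_i(t)-G(t),
\end{equation}
and for every $x\in X_0$,
\begin{equation}\label{eq:drift}
\sum_Eu_{ik}(x)\ln\frac{b_{ik}(t+1)}{b_{ik}(t)}\ge G(t)+\sum_Eu_{ik}(x)\psi(a_{ik}(t))-\sum_iw_i(t)(B_i-u_i(x)).
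\end{equation}
\end{lemma}
\begin{proof}
Budgets are exhausted, so $\sum_jp_j(t)=B+c(x(t))$.
Subtracting \eqref{eq:sigma} leaves $c(x(t))-c(x^*)$, which is the right side of \eqref{eq:total}.
Each price is the highest boosted bid, so $\sum_E\alpha_{ik}(t)u_{ik}(x)+c(x)\le\sum_jp_j(t)$.
For $x\in X_0$, subtract \eqref{eq:sigma} and use $\alpha_{ik}-1=a_{ik}+\psi(a_{ik})$ to get
\[
\sum_Eu_{ik}(x)\big(a_{ik}(t)+\psi(a_{ik}(t))\big)\le\sum_iB_iw_i(t)-G(t).
\]
By \eqref{eq:update}, this is \eqref{eq:drift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Monotonicity follows from Lemma~\ref{lem:mono}.
Apply \eqref{eq:drift} to an equilibrium $y^t$ attaining $\Psi(t)$.
The last sum vanishes, and we obtain
\begin{equation}\label{eq:descent}
\Psi(t)-\Psi(t+1)\ge G(t)+\sum_Eu_{ik}(y^t)\psi(a_{ik}(t))\ge G(t).
\end{equation}
Summing over rounds $s,\dots,t$ gives
\begin{equation}\label{eq:restart}
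(t-s+1)G(t)\le\Psi(s)\qquad(1\le s\le t),
\end{equation}
and $s=1$ is the upper bound.

For the lower bound, take unit budgets and one item per seller.
Before normalization, let $v_{ii}=\lambda>1$ and $v_{ij}=1$ for $j\ne i$.
The equilibrium utility is $\lambda$.
By symmetry all prices stay at $1$, so $b_{ii}(t)/b_{ij}(t)=\lambda^{t-1}$ and $u_i(t)=(\lambda^t+N-1)/(\lambda^{t-1}+N-1)$.
Choose $\lambda^t=\delta(N-1)$.
By concavity of the logarithm,
\[
\frac{G(t)}B=\ln\frac{\delta+\lambda}{\delta+1}\ge\frac{\ln\lambda}{1+\delta}.\qedhere
\]
\end{proof}

The function $L$ also answers the question about mirror descent in the multi-item setting.
It is jointly concave, because $(b,u)\mapsto b\ln(u/b)$ is concave.
So $\varphi(b)=-\max_xL(b,x)$ is convex, with minimum $-F^*$ over budget profiles.
Since the pacing utilities are unique, Danskin's theorem gives $\partial\varphi/\partial b_{ik}=1+\ln(b_{ik}/(B_iu_{ik}))$ for positive $b$.
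Entropic mirror descent with unit step sets $b_{ik}(t+1)\propto b_{ik}(t)e^{-\partial\varphi/\partial b_{ik}}\propto u_{ik}(t)$ for each buyer, which is the proportional rule.

\section{Exact Convergence Rate in Every Market}
\label{sec:exact}

The hard markets above change with $t$.
We now fix the market.
Call $(i,k)\in E$ \textbf{active} if $u_{ik}(x)>0$ for some $x\in X^*$, and \textbf{inactive} otherwise.
Let
\[
M(x)=\sum_{(i,k)\text{ inactive}}u_{ik}(x).
\]
The market is \textbf{degenerate} if $M$ is not identically zero on $X_0$.
Equivalently, for some inactive $(i,k)$ there is an item $j\in J_k$ with $(i,j)$ tight and $v_{ij}>0$.

Give $\mathbb R^n$ the inner product $\langle y,z\rangle=\sum_iB_iy_iz_i$ and the associated norm.
Define
\[
\Omega=\Big\{y\in\mathbb R^n:\ \sum_iy_i(B_i-u_i(x))\ge M(x)\ \text{ for all }x\in X_0\Big\}.
\]
It suffices to impose the constraints at the vertices of $X_0$, so $\Omega$ is a polyhedron.
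It is nonempty: the linear program $\max\{M(x):x\in X_0,\ u_i(x)=B_i\ \forall i\}$ has value $0$, and optimal multipliers for the constraints $u_i(x)=B_i$ give a point of $\Omega$.
Let $\omega$ be the point of $\Omega$ of least norm, and put $\kappa=\frac12\|\omega\|^2$.
Clearly $\kappa>0$ if and only if the market is degenerate.

\begin{theorem}\label{thm:exact}
For every market, all fixed boosts and every positive $b(1)$, as $t\to\infty$,
\[
t^2G(t)\to\kappa,\qquad t\,w(t)\to\omega,
\]
and $t(p_j(t)-p_j^*)\to\omega_iv_{ij}$ whenever buyer $i$ receives part of item $j$ in some equilibrium.
If the market is not degenerate, then $G(t)=O(q^t)$ for some $q<1$.
\end{theorem}

In this section, $C$ and the constants in $O(\cdot)$ may depend on the market, the boosts and $b(1)$, but not on $t$.
We use the bound of \citet{hoffman1952}: if a linear system $Az\le f$ is feasible, then every point $z$ is within distance $C_A\|(Az-f)_+\|$ of its solution set, where $C_A$ depends only on $A$.
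We first establish the order of convergence.

\begin{lemma}\label{lem:order}
The budgets $b_{ik}(t)$ of active pairs are bounded away from zero, and
\begin{equation}\label{eq:error}
\Psi(t+1)\le\langle\omega,w(t)\rangle+CG(t).
\end{equation}
Moreover, $\Psi(t)=O(1/t)$, $G(t)=O(1/t^2)$ and $\|w(t)\|=O(1/t)$.
If $\omega=0$, then $G(t)$ decays exponentially.
\end{lemma}
\begin{proof}
For an active pair, choose $x\in X^*$ with $u_{ik}(x)>0$.
By \eqref{eq:drift}, $D(u(x)\|b(t))$ is non-increasing.
Its $(i,k)$ term is therefore bounded, which keeps $b_{ik}(t)$ away from zero.

Write $G=G(t)$.
Since $G\le G(1)$, \eqref{eq:gap} shows that $w(t)$ is bounded, and then that $\|w(t)\|^2\le CG$ and $\sigma_t\le G\le C\sqrt G$.
So $x(t)$ violates the linear system defining $X^*$ by $O(\sqrt G)$.
Hoffman's bound gives $x^*\in X^*$ within $O(\sqrt G)$ of $x(t)$.
By \eqref{eq:update}, $b_{ik}(t+1)-u_{ik}(x^*)=O(\sqrt G)$ for all pairs.

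Consider the terms of $D(u(x^*)\|b(t+1))$.
As $y\ln(y/b)-y+b\le(y-b)^2/b$, each active pair contributes $O(G)$.
An inactive pair has $u_{ik}(x^*)=0$ and $u_{ik}(t)=O(\sqrt G)$, so it contributes $b_{ik}(t+1)=u_{ik}(t)+O(G)$.
Hence $\Psi(t+1)\le M(x(t))+CG$.
Reassigning the non-tight part of $x(t)$ gives a point of $X_0$ within $O(\sigma_t)$ of $x(t)$.
Since $\omega\in\Omega$,
\[
M(x(t))\le\sum_i\omega_iB_i(1-e^{-w_i(t)})+C\sigma_t\le\langle\omega,w(t)\rangle+CG.
\]
This proves \eqref{eq:error}.

In particular $\Psi(t+1)^2\le CG(t)$, so \eqref{eq:descent} gives $\Psi(t)\ge\Psi(t+1)+\Psi(t+1)^2/C$.
As long as $\Psi$ is positive, it follows that $1/\Psi(t+1)-1/\Psi(t)\ge1/(C+\Psi(1))$.
Thus $\Psi(t)=O(1/t)$.
Taking $s=\lceil t/2\rceil$ in \eqref{eq:restart} gives $G(t)=O(1/t^2)$, and so $\|w(t)\|=O(1/t)$.
If $\omega=0$, then \eqref{eq:error} and \eqref{eq:descent} give $\Psi(t)\ge(1+1/C)\Psi(t+1)$, and $G(t)\le\Psi(t)$.
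\end{proof}

To find the constant, we estimate the sum $S_T=\sum_{t\le T}\langle\omega,w(t)\rangle$ in two ways.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The exponential bound is part of Lemma~\ref{lem:order}.
We prove the limits in five steps.

\textit{Step 1: a sharper descent inequality.}
Let $d(t)$ be the maximum of $|a_{ik}(t)-w_i(t)|=|\ln(b_{ik}(t+1)/b_{ik}(t))|$ over active pairs.
These budgets are bounded away from zero, so Pinsker's inequality and Lemma~\ref{lem:mono} give
\begin{equation}\label{eq:d}
d(t)^2\le C(G(t-1)-G(t))\qquad(t\ge2).
\end{equation}
Thus $d(t)=O(1/t)$.
By Cauchy-Schwarz, $\sum_{T<t\le2T}d(t)\le C\sqrt{TG(T)}=O(T^{-1/2})$, and summing over powers of two shows $\sum_td(t)<\infty$.

On active pairs, both $a_{ik}(t)$ and $w_i(t)$ are $O(1/t)$, so $\psi(a_{ik}(t))\ge\psi(w_i(t))-Cd(t)/t$.
The profile $u(y^t)$ in \eqref{eq:descent} is supported on active pairs and has $\sum_ku_{ik}(y^t)=B_i$.
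Using \eqref{eq:gap} and $\psi(y)+\psi(-y)\ge y^2$, we get
\begin{equation}\label{eq:sharp}
\Psi(t)-\Psi(t+1)\ge\|w(t)\|^2+\sigma_t-Cd(t)/t.
\end{equation}
Multiply by $t$, sum by parts, and apply \eqref{eq:error}.
Since $d$ and $G$ are summable,
\begin{equation}\label{eq:upper}
\sum_{t\le T}t\big(\|w(t)\|^2+\sigma_t\big)\le\sum_{t\le T}\Psi(t)+C\le S_T+C'.
\end{equation}

\textit{Step 2: a lower bound on $S_T$.}
For an inactive pair, $b_{ik}(t)$ is one of the terms of $\Psi(t)$, so $b_{ik}(t)=O(1/t)$.
Every other budget is at most $B$.
Sum \eqref{eq:drift} over $t\le T$ and discard the nonnegative terms.
For each $x\in X_0$,
\begin{equation}\label{eq:vertex}
\sum_{t\le T}\sum_iw_i(t)(B_i-u_i(x))\ge\sum_Eu_{ik}(x)\ln\frac{b_{ik}(1)}{b_{ik}(T+1)}\ge M(x)\ln T-C.
\end{equation}
The KKT conditions for $\omega$ provide weights $\lambda_x\ge0$ on the vertices of $X_0$ with
\[
B_i\omega_i=\sum_x\lambda_x(B_i-u_i(x)),\qquad\|\omega\|^2=\sum_x\lambda_xM(x),
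\]
the second equality being complementary slackness.
Adding the inequalities \eqref{eq:vertex} with these weights gives
\begin{equation}\label{eq:lower}
S_T\ge\|\omega\|^2\ln T-C.
\end{equation}

\textit{Step 3: the objective.}
Expand the square and use \eqref{eq:upper}, then \eqref{eq:lower}:
\[
\sum_{t\le T}t\Big(\Big\|w(t)-\frac\omega t\Big\|^2+\sigma_t\Big)\le(S_T+C')-2S_T+\|\omega\|^2(1+\ln T)=O(1).
\]
Therefore
\begin{equation}\label{eq:summable}
\sum_{t\ge1}\frac1t\big(\|t\,w(t)-\omega\|^2+t^2\sigma_t\big)<\infty.
\end{equation}
Fix $\delta>0$.
The sum of $1/t$ over each of the windows $[T/(1+\delta),T]$ and $[T,(1+\delta)T]$ tends to $\ln(1+\delta)>0$.
So each window contains a round where the bracket in \eqref{eq:summable} is $o(1)$ as $T\to\infty$.
By \eqref{eq:gap}, $G(t)=\frac12\|w(t)\|^2+\sigma_t+O(t^{-3})$, so $t^2G(t)=\kappa+o(1)$ in these two rounds.
Monotonicity of $G$ gives
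\[
(1+\delta)^{-2}\kappa-o(1)\le T^2G(T)\le(1+\delta)^2\kappa+o(1).
\]
As $\delta$ is arbitrary, $t^2G(t)\to\kappa$.

\textit{Step 4: utilities.}
Step 3 implies $\limsup\|t\,w(t)\|\le\|\omega\|$.
By \eqref{eq:summable}, $t\sum_{s>t}\|w(s)-\omega/s\|^2\to0$, so the triangle inequality in $\ell^2$ gives $t\sum_{s>t}\|w(s)\|^2\to\|\omega\|^2$.
Now use \eqref{eq:error}, and sum \eqref{eq:sharp} over all later rounds:
\[
\langle\omega,t\,w(t)\rangle\ge t\Psi(t+1)-o(1)\ge t\sum_{s>t}\|w(s)\|^2-C\sum_{s>t}d(s)-o(1)=\|\omega\|^2-o(1).
\]
The two estimates together give $\|t\,w(t)-\omega\|^2\to0$.

\textit{Step 5: prices.}
Since $t^2G(t)$ converges, \eqref{eq:d} improves to $d(t)=o(1/t)$.
Hence $t(\alpha_{ik}(t)-1)\to\omega_i$ on active pairs.
Fix $x^*\in X^*$.
If $j\in J_k$ and $x^*_{ij}>0$, then $(i,j)$ is tight, so
\[
e_{ij}(t):=p_j(t)-p_j^*-(\alpha_{ik}(t)-1)v_{ij}\ge0.
\]
Here either $v_{ij}=0$ or $(i,k)$ is active.
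By \eqref{eq:total},
\[
\sum_{i,j}x^*_{ij}e_{ij}(t)=\sum_iB_iw_i(t)-G(t)-\sum_Eu_{ik}(x^*)(\alpha_{ik}(t)-1)=o(1/t).
\]
Thus each such $e_{ij}(t)$ is $o(1/t)$, which proves the limit for prices.
\end{proof}

Without boosts, the program defining $\omega$ becomes a system of difference constraints.
Let $\chi_{ik}=1$ for inactive pairs and $\chi_{ik}=0$ for active ones.

\begin{theorem}\label{thm:kappa}
Suppose $c=0$ and fix $x^*\in X^*$.
\begin{enumerate}
\item[(a)] $y\in\Omega$ if and only if $y_{i'}\ge y_i+\chi_{ik}$ whenever $j\in J_k$, $(i,j)$ is tight and $x^*_{i'j}>0$.
\item[(b)] $\kappa\le B(n-1)^2/8$. For every $n\ge2$ this bound is sharp, even with two sellers.
\item[(c)] For any fixed unnormalized values, $\kappa=0$ for all budget vectors outside finitely many hyperplanes.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:kappa}.
By part (a), the slow error comes from money that lingers on tight but inactive pairs.
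It keeps the corresponding items overpriced by order $1/t$, and the effect accumulates along chains of such pairs.

\begin{example}
Take two buyers with unit budgets and two single-item sellers, with $v_{11}=v_{12}=v_{22}=1$ and $v_{21}=0$.
The only nontrivial constraint is $y_2\ge y_1+1$, so $\omega=(-\frac12,\frac12)$ and $\kappa=\frac14$.
Directly, $z_t=b_{12}(t)$ satisfies $1/z_{t+1}=1/z_t+2$, and $G(t)=\ln\frac{(1+z_t)^2}{1+2z_t}\sim\frac1{4t^2}$.
\end{example}

\section{Incentive of Sellers}

From now on the benchmark is the competitive equilibrium, so we take $c=0$ in the definition of $X^*$.
Following \citet{li2024}, a strategic seller chooses the allocation of its own items and earns $R_k(x)=\sum_iB_iu_{ik}(x)/u_i(x)$ from buyers who respond proportionally.
Fix $x^*\in X^*$, let $s^*_{ik}=u_{ik}(x^*)/B_i$, and suppose that all $s^*_{ik}\le\Delta$.

\begin{theorem}\label{thm:incentive}
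A unilateral deviation from $x^*$ gives seller $k$ at most $\frac2{1+\sqrt{1-\Delta}}R_k(x^*)\le2R_k(x^*)$.
The factor $\frac2{1+\sqrt{1-\Delta}}$ is optimal for every $\Delta\in(0,1)$.
\end{theorem}
\begin{proof}
Let $g=\sqrt{1-\Delta}$, and suppose the deviation gives buyer $i$ utility $B_iy_i$ from seller $k$.
Since $v_{ij}\le p_j^*$, we have $\sum_iB_iy_i\le\sum_{j\in J_k}p_j^*=R_k(x^*)=\sum_iB_is^*_{ik}$.
For $0\le s\le\Delta$ and $y+1-s>0$, the AM-GM inequality gives
\[
\frac y{y+1-s}-y=2-s-\Big(\frac{1-s}{y+1-s}+y+1-s\Big)\le(1-\sqrt{1-s})^2\le\frac{1-g}{1+g}\,s.
\]
Summing with weights $B_i$ bounds the new revenue by $\big(1+\frac{1-g}{1+g}\big)R_k(x^*)$, as claimed.

For tightness, take budgets $1$ and $A$, and let seller $k$ own one item worth $\Delta$ to both buyers.
Many small sellers own items valued by a single buyer, worth $1-\Delta$ in total to the first and $A$ in total to the second.
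At equilibrium the first buyer takes the item of $k$, who earns $\Delta$.
Giving utility $g-g^2$ to the first buyer and the rest of the item to the second earns $2(1-g)=2\Delta/(1+g)$ in the limit $A\to\infty$.
\end{proof}

\section{Seller Competition and Fairness Guarantee}

A \textbf{pure Nash equilibrium} (PNE) of the seller competition game is an allocation in which each buyer gets positive utility from at least two sellers, and no seller gains by reallocating its own items.
Let $\rho(\Delta)$ be the infimum of $\mathrm{NSW}(x)/\mathrm{NSW}(x^*)$ over all markets with $s^*_{ik}\le\Delta$ and all their PNEs $x$.
\citet{li2024} proved $\rho(\Delta)\ge1-\Delta$.
Put
\[
H=\lfloor1/\Delta\rfloor\Delta^2+(1-\lfloor1/\Delta\rfloor\Delta)^2\le\Delta.
\]
This is the largest sum of squares of a probability vector whose entries are at most $\Delta$.

\begin{theorem}\label{thm:fair}
For $0<\Delta\le2/3$,
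\[
\rho(\Delta)=\frac{1+\sqrt{1-H}}2.
\]
For $2/3<\Delta<1$, we have $\rho(\Delta)\ge\frac45\sqrt{\Delta(1-\Delta)}>1-\Delta$.
As $\Delta\to1$, $\rho(\Delta)=\Theta\Big(\sqrt{(1-\Delta)\ln\frac1{1-\Delta}}\Big)$.
\end{theorem}

Fix a PNE $x$, and put $r_i=B_i/u_i(x)$, $s_{ik}=u_{ik}(x)/u_i(x)$ and $\mu_{ik}=r_i(1-s_{ik})>0$.
Let $\Ex$ denote the average over buyers with weights $B_i/B$, and drop the index $i$ under it.
The NSW ratio is $\exp(-\Ex\ln r)$.
We use the following inequality, whose case $h=1$ is due to \citet{li2024}.

\begin{lemma}\label{lem:h}
For every non-decreasing function $h\ge0$,
$\ \Ex\sum_kh(\mu_k)(1-s_k)(rs_k^*-s_k)\le0$.
\end{lemma}
\begin{proof}
For $j\in J_k$ we have $\partial R_k/\partial x_{ij}=\mu_{ik}v_{ij}$, so item $j$ goes only to buyers who maximize this quantity.
Suppose $x^*_{ij}>0$ and $x_{i'j}>0$.
Then $\mu_{ik}v_{ij}\le\mu_{i'k}v_{i'j}$ and $v_{i'j}\le p_j^*=v_{ij}$, whence $\mu_{ik}\le\mu_{i'k}$.
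Thus $h(\mu_{ik})\mu_{ik}v_{ij}\le h(\mu_{i'k})\mu_{i'k}v_{i'j}$.
Multiply by $x^*_{ij}x_{i'j}$ and sum to get $\sum_{i,k}h(\mu_{ik})\mu_{ik}(u_{ik}(x^*)-u_{ik}(x))\le0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
We prove the lower bounds here.
The matching markets are in Appendix~\ref{app:examples}.

Let $\Delta\le2/3$ and $\gamma=\sqrt{1-H}$.
Then $\gamma\ge\max(\Delta,1/2)$, because $H\le1/2$ for $\Delta\le1/2$, and $\gamma^2=2\Delta(1-\Delta)\ge\Delta^2$ otherwise.
For each buyer let $\tau=\sum_ks_k^*s_k\in[0,\Delta]$.
By Cauchy-Schwarz, $\sum_ks_k^2\ge\tau^2/H$, so Lemma~\ref{lem:h} with $h=1$ gives $\Ex[r(1-\tau)]\le\Ex[1-\tau^2/H]$.
Put $\lambda=(1+\gamma)/(2\gamma)$ and apply $\ln y\le y-1$ to $y=\lambda r(1-\tau)$:
\[
\Ex\ln r\le\Ex f(\tau)-1-\ln\lambda,\qquad f(\tau)=\lambda(1-\tau^2/H)-\ln(1-\tau).
\]
Since $f'(\tau)=\frac1{1-\tau}-\frac\tau{\gamma(1-\gamma)}$, the maximum of $f$ on $[0,\gamma]$ is $f(1-\gamma)=1-\ln\gamma$.
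Hence $\Ex\ln r\le\ln\frac2{1+\gamma}$.

Now let $\Delta>2/3$ and $\varepsilon=1-\Delta$.
For each buyer let $\eta=1-\max_ks_k$.
Every seller other than the largest has $1-s_k\ge\max(\eta,1/2)$, and these sellers have total $s^*$-weight at least $\varepsilon$.
Separating the largest seller from the rest gives
\[
\sum_ks_k^*(1-s_k)^2\ge\Delta\eta^2+\frac\varepsilon4,\qquad
\sum_ks_k(1-s_k)^2\le(1-\eta)\eta^2+\eta\le\frac54\eta,
\]
as well as $\sum_ks_k^*(1-s_k)\ge\eta$ and $\sum_ks_k(1-s_k)\le2\eta$.

With $h(\mu)=\mu$, each buyer's term in Lemma~\ref{lem:h} is at least
\[
\frac{\varepsilon r^2}4+\Delta(\eta r)^2-\frac54\eta r\ge\frac{\varepsilon r^2}4-\frac{25}{64\Delta}.
\]
So $\Ex r^2\le25/(16\Delta\varepsilon)$, and Jensen's inequality gives $\rho\ge\frac45\sqrt{\Delta\varepsilon}$.

With $h(\mu)=\mu+4$, the term is at least $\varepsilon r^2/4+2\eta(r-4)$.
If buyers with $r<4$ have total weight $\theta$, then $\Ex[r^2\mathbf 1_{r\ge4}]\le32\theta/\varepsilon$.
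In particular $\theta>0$.
If $\theta=1$, the NSW ratio is at least $1/4$.
Otherwise, with $\Lambda=\ln(1/\varepsilon)$, Jensen's inequality gives
\[
2\,\Ex\ln r\le\theta\ln16+(1-\theta)\ln\frac{32\theta}{(1-\theta)\varepsilon}\le\ln64+\Lambda+\ln\theta-\theta\Lambda\le\ln32+\Lambda-\ln\Lambda.
\]
Here we used that the binary entropy is at most $\ln2$, and that $\ln\theta-\theta\Lambda\le-1-\ln\Lambda$.
In both cases the ratio is at least $\sqrt{\varepsilon\Lambda/32}$.
\end{proof}

For small $\Delta$, the worst loss is $\Delta/4+O(\Delta^2)$, about a quarter of the earlier bound.
Near monopoly the guarantee still tends to zero, but only like the square root of $1-\Delta$, up to a logarithm.

\section{Conclusion}

Proportional dynamics with auto-bidding has worst-case gap $\Theta(B\ln|K|/t)$.
Each fixed market either converges exponentially or has gap asymptotic to $\kappa/t^2$, with $\kappa$ given by a quadratic program.
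By Theorem~\ref{thm:worst}, the time at which these faster rates set in must depend on the valuations, and we have not quantified this dependence.
The exact value of $\rho(\Delta)$ for $\Delta>2/3$ also remains open.

\appendix

\section{Proof of Theorem~\ref{thm:kappa}}
\label{app:kappa}

\begin{proof}
(a) Tight pairs have $v_{ij}=p_j^*>0$.
Maximizing over $X_0$ item by item, we see that $y\in\Omega$ if and only if
\[
\sum_k\sum_{j\in J_k}p_j^*\max_{i:(i,j)\text{ tight}}(y_i+\chi_{ik})\le\sum_iB_iy_i=\sum_jp_j^*\sum_{i'}x^*_{i'j}y_{i'}.
\]
If $x^*_{i'j}>0$, then $(i',j)$ is tight and $\chi_{i'k}=0$.
So each item's term on the left is at least its term on the right.
The inequality therefore holds exactly when every such $y_{i'}$ attains the corresponding maximum.

(b) For each constraint in (a), draw an arc from $i$ to $i'$ of length $\chi_{ik}$.
Since $\Omega\ne\emptyset$, no cycle has positive length.
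Let $y_i\in[0,n-1]$ be the length of a longest path ending at $i$.
Then $y\in\Omega$, and it stays in $\Omega$ after subtracting $(n-1)/2$ from each coordinate.
Hence $\|\omega\|^2\le B(n-1)^2/4$.

For sharpness, take $n$ items with $v_{ii}=B_i$, $v_{i,i+1}=B_{i+1}$ and all other values zero.
One seller owns the odd items and another the even ones.
The equilibrium prices are $p_j^*=B_j$.
Buyer $n$ must buy all of item $n$, and by induction buyer $i$ buys exactly item $i$.
The nontrivial constraints are thus $y_{i+1}\ge y_i+1$.
The $B_i$-weighted variance of $y$ increases with the pairwise distances between coordinates.
So $\omega_i=i-\sum_l lB_l/B$.
As $B_1$ and $B_n$ both tend to $B/2$, we get $\kappa\to B(n-1)^2/8$.

(c) Take an equilibrium of maximal support, and view its support as a bipartite graph on buyers and items.
In a degenerate market, some tight pair $(i,j)$ is not an edge.
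If a path joined $i$ to $j$, we could shift a little money around the cycle closed by $(i,j)$.
This preserves all budgets and prices and enlarges the support, which is impossible.
So $i$ and $j$ lie in different components, with disjoint nonempty buyer sets $I_1$ and $I_2$.

Return to unnormalized values, and let $\alpha_l^*$ be the inverse bang-per-buck of buyer $l$.
On each edge $(l,j')$ we have $p^*_{j'}=\alpha_l^*v_{lj'}$, and the prices in a component sum to its total budget.
Hence $\alpha_i^*=\xi_1\sum_{l\in I_1}B_l$ and $p_j^*=\xi_2\sum_{l\in I_2}B_l$, where $\xi_1,\xi_2>0$ depend only on the values and on spanning trees of the two components.
The equation $\alpha_i^*v_{ij}=p_j^*$ puts the budget vector on a hyperplane.
There are finitely many choices of $(i,j)$ and of the trees.
\end{proof}

\section{Tight Examples for Theorem~\ref{thm:fair}}
\label{app:examples}

Each $R_k$ is concave in seller $k$'s allocation, so first-order conditions suffice to verify a PNE.

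\paragraph{The bound $\rho(\Delta)\le(1+\sqrt{1-H})/2$.}
Choose a probability vector $(z_l)$ with $0<z_l\le\Delta$ and $\sum_lz_l^2=H$.
Take $n\ge3$ buyers with unit budgets.
For each $i$ and $l$, a separate seller owns one item, worth $z_l$ to buyer $i$ and $\theta_lz_l$ to every other buyer, where $0<\theta_l\le1$.
Selling this item to $i$ at price $z_l$ is a competitive equilibrium, with utilities $1$ and shares at most $\Delta$.

Suppose instead that each seller gives half of its item to its own buyer and divides the rest equally among the others.
Every buyer then has utility
\begin{equation}\label{eq:u}
U=\frac12+\frac12\sum_l\theta_lz_l.
\end{equation}
This is a PNE if each seller's marginal revenues are equal across buyers, that is, if
\[
\theta_l\Big(1-\frac{\theta_lz_l}{2U(n-1)}\Big)=1-\frac{z_l}{2U}\qquad\text{for all }l.
\]
For each $U\in[1/2,1]$, this equation has a unique root $\theta_l(U)\in(0,1]$.
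The root is continuous in $U$ and tends uniformly to $1-z_l/(2U)$ as $n\to\infty$.
By the intermediate value theorem, \eqref{eq:u} then has a solution $U_n\in(1/2,1]$.
Every limit point of $U_n$ satisfies $U=1-H/(4U)$ and $U\ge1/2$.
So the NSW ratio $U_n$ tends to $(1+\sqrt{1-H})/2$.

\paragraph{The bound near $\Delta=1$.}
Let $\varepsilon=1-\Delta$, $\Lambda=\ln(1/\varepsilon)$ and $\theta=1/\Lambda$, with $\varepsilon$ small enough that $\max(\theta,1/2)\le\Delta$.
There are two buyers, with budgets $1$ and $\theta$, and four single-item sellers.
The two buyers value the four items at $(\Delta,\varepsilon,0,0)$ and $(\theta,0,\theta/2,\theta/2)$.
At equilibrium the first buyer takes the first two items.
The utilities are $1$ and $\theta$, and all shares are at most $\Delta$.

Only the first seller has a real choice.
Giving a fraction $y$ of its item to the first buyer earns it
\[
\frac{\Delta y}{\Delta y+\varepsilon}+\theta\,\frac{1-y}{2-y}.
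\]
The derivative at $0$ is positive, so the best $y$ is positive and defines a PNE.
At that point $\Delta\varepsilon/(\Delta y+\varepsilon)^2\ge\theta/(2-y)^2\ge\theta/4$.
The first buyer's utility $\Delta y+\varepsilon$ is therefore at most $2\sqrt{\varepsilon/\theta}$, while the second buyer's utility is at most $2\theta$.
The NSW ratio is at most
\[
2(\varepsilon/\theta)^{1/(2+2\theta)}\le2\sqrt{\varepsilon/\theta}\;e^{\theta\Lambda/2}=2\sqrt{e\,\varepsilon\Lambda}.
\]

\end{document}
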